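\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}

\title{A short proof of the diffusion limit in randomly perturbed coupled waveguides}
\author{Claude}
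\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the diffusion limit theorem of Borcea and Garnier for the mode amplitudes in two parallel waveguides with random interfaces. The amplitudes and their pairwise products solve linear equations of the same form. One estimate for the mean of such an equation gives tightness, identifies the limit of the guided modes, and shows that the radiation modes are constant in the weak topology. The proof needs no correctors, no infinite-dimensional martingale problem and no spectral cutoff. It also allows the separation of the waveguides to grow as the perturbation vanishes, which gives the weak coupling limit and the equipartition of power. We obtain in addition the terms that must be added to the generator when two differences of wavenumbers coincide.
\end{abstract}

\section{Introduction}
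Small random imperfections of a waveguide couple its modes, and over long distances they turn the mode amplitudes into a diffusion process \cite{fouque,kohler,marcuse}. With reflecting walls only finitely many modes propagate, and the limit theorem of Papanicolaou and Kohler \cite{PK} for random differential equations applies. Open waveguides are harder, because the guided modes interact with a continuum of radiation and evanescent modes.

Borcea and Garnier \cite{BG} analyzed a directional coupler made of two open waveguides with random interfaces. Their main theorem \cite[Theorem 5.1]{BG} gives the diffusion limit of the forward mode amplitudes. From it and its variant \cite[Theorem 6.2]{BG} they deduce that power leaks at a deterministic rate and that its periodic exchange between the waveguides is damped. For the proof they refer to the work of Gomez \cite{gomez}, which extends the perturbed test function method to a Hilbert space. There a band $|\gamma|<\gamma_\star$ of the continuous spectrum is removed, and the limits $\eps\to0$ and $\gamma_\star\to0$ are taken in that order. The same cutoff is used in \cite{gomezRB}, and the later study \cite{garnier} also relies on \cite{gomez}. We know of no other proof that includes both radiation and evanescent modes.

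We give a direct proof which exploits linearity. The vector $a$ of amplitudes and the products $a\otimes a$ and $a\otimes\overline a$ solve equations of one form, and a diffusion is determined by its action on linear and quadratic functions. It is therefore enough to compute the mean increment of one linear equation, and we do this by expanding the solution about its value at an earlier range. The continuous spectrum is then handled by dominated convergence and the Riemann--Lebesgue lemma.

The ingredients are classical. Freezing the solution in the past goes back to Khasminskii \cite{khas}; see also \cite{borodin,KP}. Limits of means of linear random evolutions were studied in \cite{PV}, the closure of the moment equations is a standard tool for random waves \cite{fouque}, and the selection of resonant terms is the spectral averaging of Davies \cite{davies}. An It\^o form of the nonresonant limit appears in \cite{garnier}. Our contribution is to reduce the whole theorem to one such estimate, Lemma \ref{lem:mean}. No diffusion approximation theorem is quoted.

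Section \ref{sec:form} sets up the equations and section \ref{sec:res} states the results, with two corrections to the formulas of \cite{BG}. The proof of the main theorem is contained in sections \ref{sec:ideal} and \ref{sec:random}. Section \ref{sec:two} treats well separated waveguides, and section \ref{sec:sum} is a summary. The appendices are not needed for the proof of the main theorem.

\section{Formulation of the problem}\label{sec:form}
The ideal interfaces are at $x_1=-d/2-D$, $x_2=-d/2$, $x_3=d/2$ and $x_4=d/2+D$. The index of refraction ${\rm n}(x)$ equals $n>1$ in the cores $(x_1,x_2)$ and $(x_3,x_4)$, and $1$ elsewhere. The wavenumber is $k$, and $\Delta k^2=k^2(n^2-1)$. At range $s\in(0,L/\eps^2)$ the $q$th interface is displaced by $\eps D\nu_q(s)$. We reserve $z=\eps^2s$ for the scaled range.

\subsection{The random fluctuations}
The processes $\nu_1,\dots,\nu_4$ are independent, identically distributed, measurable, bounded, centered and stationary. Their covariance is $\cR$, with Fourier transform $\hR\ge0$. Let $\cF_s$ be generated by the vectors $\nu(r)$, $r\le s$. Let $\alpha(T)$ be the supremum of $|\PP(E\cap E')-\PP(E)\PP(E')|$ over $E\in\cF_0$ and $E'\in\sigma(\nu(r),r\ge T)$. We assume that
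\begin{equation}\label{eq:mix}
\alpha(T)=o(T^{-2}),\qquad T\to\infty .
\end{equation}
The hypothesis of \cite{BG}, taken from \cite[section 2]{PK}, is stronger. It requires $\int_0^\infty\varphi^{1/2}<\infty$ for the nonincreasing uniform mixing coefficient $\varphi\ge\alpha$, and this forces $T\varphi(T)^{1/2}\to0$.

We use mixing in the following form. If $U$ is a bounded real function of $(\nu(r))_{r\ge s+T}$ and $Z$ is a bounded $\cF_s$-measurable vector in a Hilbert space, then
\begin{equation}\label{eq:cov}
\big\|\EE[(U-\EE U)Z]\big\|\le\|Z\|_\infty\,\EE\big|\EE[U|\cF_s]-\EE U\big|\le4\alpha(T)\|U\|_\infty\|Z\|_\infty .
\end{equation}
The last step is Ibragimov's covariance inequality \cite{ibragimov}, applied to $U$ and the sign of $\EE[U|\cF_s]-\EE U$. In particular $\cR\in L^1\cap L^2$.

\subsection{The forward scattering system}
The operator $\partial_x^2+k^2{\rm n}^2(x)$ has $N$ real normalized eigenfunctions $\phi_j$, the guided modes, with eigenvalues $\beta_j^2\in(k^2,n^2k^2)$. For each $\gamma<k^2$ it has an even and an odd improper eigenfunction $\phi_{t,\gamma}$, $t\in\{e,o\}$. These are radiation modes for $\gamma>0$ and evanescent modes for $\gamma<0$. Set
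\[
\xi_\gamma=\sqrt{n^2k^2-\gamma},\qquad\eta_\gamma=\sqrt{k^2-\gamma}.
\]
The normalization is that $\phi_{t,\gamma}$ is a real sinusoid of amplitude $(2\pi\eta_\gamma)^{-1/2}$ for $x\ge x_4$.

Let $\cI$ be the union of the guided indices $\{1,\dots,N\}$, with counting measure, and the radiation indices $\{e,o\}\times(0,k^2)$, with Lebesgue measure. Put $\beta_l=\sqrt\gamma$ for $l=(t,\gamma)$. The amplitudes belong to $\cH=L^2(\cI)=\CC^N\times L^2(0,k^2)^2$. Let $B$ be multiplication by $\beta_l$, and define
\begin{gather*}
c=\frac{\Delta k^2D}{2},\qquad v_q(l)=\frac{\phi_l(x_q)}{\sqrt{\beta_l}},\qquad v_q'(l)=\frac{\phi_l'(x_q)}{\sqrt{\beta_l}},\\
g_{qp}(r)=\sum_{t\in\{e,o\}}\int_{-\infty}^0\phi_{t,\gamma}(x_q)\phi_{t,\gamma}(x_p)\,e^{-\sqrt{|\gamma|}\,|r|}\frac{d\gamma}{\sqrt{|\gamma|}} .
\end{gather*}
Writing $vw^*$ for the operator $a\mapsto\langle w,a\rangle v$, we set
\begin{gather*}
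V_q=(-1)^qc\,v_qv_q^*,\qquad W_q=(-1)^q\frac{cD}{2}\big(v_qv_q'^*+v_q'v_q^*\big),\\
W_{qp}(r)=(-1)^{q+p}c^2g_{qp}(r)\,v_qv_p^*e^{irB}.
\end{gather*}
The forward scattering system of \cite[section 5.5]{BG} then reads
\begin{equation}\label{eq:sys}
\partial_sa=i\,e^{-isB}\Big[\eps\sum_q\nu_q(s)V_q+\eps^2G^\eps(s)\Big]e^{isB}a,\qquad a(0)=a^{(0)}\in\cH,
\end{equation}
where $a^{(0)}$ is deterministic and
\begin{equation}\label{eq:G}
G^\eps(s)=\sum_q\nu_q^2(s)W_q+\sum_{q,p}\int_{-s}^{L/\eps^2-s}\nu_q(s)\nu_p(s+r)W_{qp}(r)\,dr .
\end{equation}
To see this, insert in that system the coupling coefficients $C_{jl}(s)=D\sum_q(-1)^q\nu_q(s)\phi_j(x_q)\phi_l(x_q)$. The integral in \eqref{eq:G} is the coupling through the evanescent modes. The $W_q$ are the second order Taylor terms at the interfaces, which \cite{BG} omits from the displayed equations but includes in the theorem. As in \cite{BG}, the theorem is a statement about \eqref{eq:sys}, and we do not revisit the derivation of this system from the Helmholtz equation.

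\section{Statement of results}\label{sec:res}
\subsection{Diffusion limit}
Denote the kernel of an operator $X$ by $X_{jl}$. For guided indices $j,l,j',l'$ define
\begin{align}
S_{jl,j'l'}&=\hR(\beta_j-\beta_l)\sum_qV_{q,jl}V_{q,j'l'}\,{\bf 1}_{\{\beta_j+\beta_{j'}=\beta_l+\beta_{l'}\}},\label{eq:S}\\
\mu_j&=-\sum_q\int_0^\infty\cR(r)\int_\cI V_{q,jl}^2\,e^{i(\beta_l-\beta_j)r}\,dl\,dr
+i\sum_q\Big[\cR(0)W_{q,jj}+\int_\RR\cR(r)W_{qq,jj}(r)\,dr\Big].\label{eq:mu}
\end{align}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:mix} and let $\beta_1,\dots,\beta_N$ be distinct. Set $a^\eps(z)=a(z/\eps^2)$. As $\eps\to0$:
\begin{enumerate}
\item[(i)] The guided amplitudes $(a_j^\eps)_{j\le N}$ converge in distribution in $\cC^0([0,L],\CC^N)$ to the Markov process $\fa$ that starts from $(a_j^{(0)})_{j\le N}$ and has generator
\begin{equation}\label{eq:L}
\cL=\sum_j\mu_ja_j\partial_{a_j}+\frac12\sum_{j,l,j',l'}S_{jl,j'l'}\big(a_l\overline{a_{j'}}\,\partial_{a_j}\partial_{\overline{a_{l'}}}-a_la_{l'}\,\partial_{a_j}\partial_{a_{j'}}\big)+c.c.,
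\end{equation}
where $c.c.$ is the complex conjugate of all the preceding terms.
\item[(ii)] If $f\in\cH$ vanishes on the guided indices, then $\sup_{z\le L}|\langle f,a^\eps(z)-a^{(0)}\rangle|\to0$ in probability.
\end{enumerate}
Consequently $a^\eps$ converges in distribution in $\cC^0([0,L],\cH)$, with the weak topology on $\cH$, to the Markov process with generator $\cL$, whose radiation amplitudes are constant.
\end{theorem}

The process $\fa$ is the solution of the linear It\^o equation
\begin{equation}\label{eq:sde}
d\fa_j=\mu_j\fa_j\,dz+i\sum_l\fa_l\,dH_{jl},\qquad H_{jl}=\hR(\beta_j-\beta_l)^{1/2}\sum_qV_{q,jl}\,w_{q,\beta_j-\beta_l}.
\end{equation}
The $w_{q,\omega}$, $\omega\ge0$, are independent Brownian motions with $\EE|w_{q,\omega}(z)|^2=z$, real for $\omega=0$ and complex for $\omega>0$, and $w_{q,-\omega}=\overline{w_{q,\omega}}$. Indeed, $H$ is Hermitian and $dH_{jl}\,dH_{j'l'}=S_{jl,j'l'}\,dz$.

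To recover the formula of \cite{BG}, suppose that the differences $\beta_j-\beta_l$, $j\ne l$, are pairwise distinct, as they always are for $N\le2$. The only nonzero entries of $S$ are then $\Gamma^1_{jl}=S_{jj,ll}$ and, for $j\neq l$, $\Gamma^c_{jl}=S_{jl,lj}$. Split the integral over $\cI$ in \eqref{eq:mu} into $l=j$, the other guided indices, and the radiation indices. In the notation of \cite{BG} this gives
\begin{align*}
\cL={}&\frac12\sum_{j\ne l}\Gamma^c_{jl}\big(|a_l|^2\partial_{a_j}\partial_{\overline{a_j}}-a_ja_l\partial_{a_j}\partial_{a_l}\big)+\frac12\sum_{j,l}\Gamma^1_{jl}\big(a_j\overline{a_l}\partial_{a_j}\partial_{\overline{a_l}}-a_ja_l\partial_{a_j}\partial_{a_l}\big)\\
&+\sum_j\Big[\frac{\Gamma^c_{jj}+i\Gamma^s_{jj}-\Gamma^1_{jj}}{2}-\frac{\Lambda^c_j+i\Lambda^s_j}{2}+i(\kappa_j+\kappa_j^{\rm ev})\Big]a_j\partial_{a_j}+c.c.,
\end{align*}
which is the operator $\cL^1+\cL^2+\cL^3$ of \cite[Theorem 5.1]{BG}.

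\begin{remark}\label{rem:res}
In \cite{BG} the last formula is stated for all distinct wavenumbers. If two differences coincide, $S$ can have further nonzero entries, and the formula must then be replaced by \eqref{eq:L}. Appendix \ref{app:res} shows that this happens for some couplers.
\end{remark}

\subsection{Well separated waveguides}
Suppose now that $kD\sqrt{n^2-1}<\pi$. Let $\beta\in(k,nk)$ solve $\xi\tan(\xi D/2)=\eta$, where $\xi=\sqrt{n^2k^2-\beta^2}$ and $\eta=\sqrt{\beta^2-k^2}$. With $\lambda_\gamma=\xi_\gamma/\eta_\gamma$, put
\begin{gather*}
\beta'=\frac{2\xi^2\eta}{\beta(\xi^2+\eta^2)(D+2/\eta)},\qquad\phi_*=\frac{\cos(\xi D/2)}{\sqrt{D+2/\eta}},\\
\varrho(\gamma)=\frac1{\pi\eta_\gamma}\,\frac{2\lambda_\gamma^2+(1-\lambda_\gamma^2)\sin^2(\xi_\gamma D)}{4\lambda_\gamma^2+(1-\lambda_\gamma^2)^2\sin^2(\xi_\gamma D)} .
\end{gather*}
The effective drift is $\mu=-\Gamma-(\Lambda+i\Theta)/2+i(\kappa+\kappa^{\rm ev})$, with the real coefficients
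\begin{align*}
\Gamma&=\frac{\Delta k^4D^2\phi_*^4}{\beta^2}\hR(0),\qquad\kappa=-\frac{\Delta k^2D^2\xi\sin(\xi D)}{\beta(D+2/\eta)}\cR(0),\\
\Lambda+i\Theta&=\frac{2\Delta k^4D^2\phi_*^2}{\beta}\int_0^{k^2}\frac{\varrho(\gamma)}{\sqrt\gamma}\int_0^\infty\cR(r)e^{i(\sqrt\gamma-\beta)r}\,dr\,d\gamma,\\
\kappa^{\rm ev}&=\frac{2\Delta k^4D^2\phi_*^2}{\beta}\int_{-\infty}^0\frac{\varrho(\gamma)}{\sqrt{|\gamma|}}\int_0^\infty\cR(r)\cos(\beta r)e^{-\sqrt{|\gamma|}\,r}\,dr\,d\gamma .
\end{align*}
For large $d$ there is one even and one odd guided mode, indexed by $e$ and $o$. The amplitudes in the two waveguides are
\[
u_\pm^\eps(z)=a_e^\eps(z)e^{i(\beta_e-\beta)z/\eps^2}\pm a_o^\eps(z)e^{i(\beta_o-\beta)z/\eps^2}.
\]

\begin{theorem}\label{thm:two}
Assume \eqref{eq:mix}. Let $d\to\infty$ as $\eps\to0$, with $\eps^{-2}e^{-\eta d}\to\theta\in[0,\infty]$. Keep $a_e^{(0)},a_o^{(0)}$ fixed and not both zero, and $\|a^{(0)}\|$ bounded. The following limits hold in distribution in $\cC^0([0,L],\CC^2)$.
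\begin{enumerate}
\item[(i)] If $\theta=\infty$, then $(a_e^\eps,a_o^\eps)$ converges to the solution of
\[
d\fa_e=\mu\fa_e\,dz+i\sqrt\Gamma(\fa_e\,dw+\fa_o\,d\zeta),\qquad d\fa_o=\mu\fa_o\,dz+i\sqrt\Gamma(\fa_o\,dw+\fa_e\,d\overline\zeta),
\]
where $w$ and $\zeta$ are independent standard Brownian motions, real and complex respectively. Moreover, $\EE[\fa_o\overline{\fa_e}]=a_o^{(0)}\overline{a_e^{(0)}}e^{-(\Gamma+\Lambda)z}$.
\item[(ii)] If $\theta<\infty$, then $(u_+^\eps,u_-^\eps)$ converges to the solution of
\begin{equation}\label{eq:u}
du_\pm=(\mu u_\pm+i\theta\beta'u_\mp)\,dz+i\sqrt{2\Gamma}\,u_\pm\,dw_\pm,
\end{equation}
where $w_\pm$ are independent standard real Brownian motions. The imbalance of power $\mathcal P=(|u_+|^2-|u_-|^2)/(|u_+|^2+|u_-|^2)$ satisfies
\begin{equation}\label{eq:osc}
\big[\partial_z^2+2\Gamma\partial_z+(2\theta\beta')^2\big]\EE[\mathcal P]=0 .
\end{equation}
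\end{enumerate}
In both cases the limiting guided power is almost surely its initial value times $e^{-\Lambda z}$.
\end{theorem}

The cases $\theta=\infty$, $0<\theta<\infty$ and $\theta=0$ are the moderate, weak and very weak coupling regimes of \cite{BG}. If $\Gamma>0$ and $0<\theta<\infty$, equation \eqref{eq:osc} gives $\EE[\mathcal P(z)]\to0$ as $z\to\infty$, which is the equipartition of power.

\begin{remark}
Our $\Lambda$, $\Theta$ and $\kappa^{\rm ev}$ are the limits as $d\to\infty$ of the coefficients in \cite[Theorem 5.1]{BG}. The closed forms in \cite[Corollary 6.1]{BG} are half as large. They equal the contribution of one of the two parities of the continuum.
\end{remark}

\section{Bounds in ideal waveguides}\label{sec:ideal}
Theorem \ref{thm:main} uses only one property of the improper eigenfunctions.

\begin{lemma}\label{lem:bound}
For all $t$, $\gamma$, $q$ and $d$ we have $\phi_{t,\gamma}(x_q)^2+\xi_\gamma^{-2}\phi_{t,\gamma}'(x_q)^2\le(2\pi\eta_\gamma)^{-1}$. Hence $v_q,v_q'\in\cH$, and $|g_{qp}|\le g$ for a function $g\in L^2(\RR)$ independent of $d$.
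\end{lemma}

\begin{proof}
The quantity $\phi^2+\xi_\gamma^{-2}\phi'^2$ is constant on $[x_3,x_4]$. At $x_4$ it is at most $\phi^2+\eta_\gamma^{-2}\phi'^2=(2\pi\eta_\gamma)^{-1}$. Parity gives the bound at $x_1$ and $x_2$. Since $\int_0^{k^2}(\sqrt\gamma\,\eta_\gamma)^{-1}d\gamma=\pi$, the vectors $v_q,v_q'$ are in $\cH$. Finally, by Minkowski's inequality,
\[
|g_{qp}(r)|\le g(r):=\frac2\pi\int_0^\infty\frac{e^{-y|r|}\,dy}{\sqrt{k^2+y^2}},\qquad\|g\|_{L^2}\le\frac2\pi\int_0^\infty\frac{dy}{\sqrt{y(k^2+y^2)}}<\infty .\qedhere
\]
\end{proof}

Thus \eqref{eq:sys} is a linear equation with bounded coefficients for each $\eps$, and the integrals in \eqref{eq:mu} converge absolutely.

\section{Analysis of the random system}\label{sec:random}
We use three standard facts, along sequences $\eps\to0$.
\begin{enumerate}
\item[(F1)] Uniformly bounded continuous processes $X^\eps$ are tight in $\cC^0([0,L],\CC)$ if $X^\eps((\sigma_\eps+h_\eps)\wedge L)-X^\eps(\sigma_\eps)\to0$ in probability, for all stopping times $\sigma_\eps\le L$ of $X^\eps$ and all positive constants $h_\eps\to0$ \cite{aldous}.
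\item[(F2)] Let $\cL$ be the generator of a linear It\^o equation in finite dimension. If $X$ is continuous, $X(0)$ is given, and $F(X(z))-\int_0^z\cL F(X(y))\,dy$ is a martingale for all polynomials $F$ of degree at most two, then $X$ has the law of the solution \cite[Chapter 5, Theorem 2.5 and Propositions 3.20, 4.6]{KS}.
\item[(F3)] In a separable metric space, suppose that $X_M^\eps\Rightarrow X_M$ as $\eps\to0$, that $X_M\Rightarrow X$ as $M\to\infty$, and that $\lim_M\limsup_\eps\PP({\rm dist}(X^\eps,X_M^\eps)>\delta)=0$ for all $\delta>0$. Then $X^\eps\Rightarrow X$ \cite[Theorem 3.2]{bill}.
\end{enumerate}

\subsection{Localization of the evanescent coupling}
For $M\ge1$, define $G_M(s)$ by \eqref{eq:G} with the integral taken over $[-M,M]$. It is bounded and stationary. Let $a_M$ solve \eqref{eq:sys} with $G_M$ in place of $G^\eps$.

\begin{lemma}\label{lem:loc}
For all $\delta>0$, $\ \lim_{M\to\infty}\limsup_{\eps\to0}\PP\big(\sup_{s\le L/\eps^2}\|a(s)-a_M(s)\|>\delta\big)=0$.
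\end{lemma}

\begin{proof}
Write $[G]=\eps^2\int_0^{L/\eps^2}\|G(s)\|\,ds$. The term of order $\eps$ in \eqref{eq:sys} is skew-adjoint and does not change norms. Gronwall's inequality, applied to $a$ and then to $a-a_M$, gives
\begin{equation}\label{eq:gron}
\sup_s\|a(s)-a_M(s)\|\le\|a^{(0)}\|\,[G^\eps-G_M]\,e^{[G^\eps]+[G_M]} .
\end{equation}
For a bounded Borel set $E$,
\[
\EE\Big\|\int_E\nu_p(s+r)g_{qp}(r)e^{-irB}v_p\,dr\Big\|^2\le\|v_p\|^2\iint_{E^2}|\cR(r-r')|g(r)g(r')\,dr\,dr'\le\|v_p\|^2\|\cR\|_{L^1}\int_Eg^2 .
\]
So the integral in \eqref{eq:G}, taken over $E$, has mean norm at most $C\|g\|_{L^2(E)}$. For $M\le s\le L/\eps^2-M$, the domains of integration of $G^\eps$ and $G_M$ differ only where $|r|>M$. Hence, with $C$ independent of $M$ and $\eps$,
\[
\EE\big([G^\eps]+[G_M]\big)\le C,\qquad\EE\big([G^\eps-G_M]\big)\le C\big(\|g\|_{L^2(|r|>M)}+\eps^2M\big).
\]
The lemma follows from \eqref{eq:gron} and Markov's inequality.
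\end{proof}

Until the last step of the proof we fix $M$, write $a,G$ for $a_M,G_M$, and allow constants to depend on $M$. Then $a(s)$ is measurable with respect to $\cG_s:=\cF_{s+M}$, and $\|a(s)\|\le C$ for every realization.

\subsection{The mean increment}
Let $A$ be one of $a\in L^2(\cI)$, $a\otimes a\in L^2(\cI^2)$ and $a\otimes\overline a\in L^2(\cI^2)$. For an operator $X$ on $\cH$, let $\mathbf X$ denote respectively $X$, $X\otimes I+I\otimes X$ and $X\otimes I-I\otimes\overline X$, where $\overline X$ has the conjugate kernel. By the product rule, in all three cases
\begin{equation}\label{eq:A}
\partial_sA=i\eps\widetilde\bV(s)A+i\eps^2\widetilde\bG(s)A,
\end{equation}
with $\widetilde\bV(s)=\sum_q\nu_q(s)e^{-is\bB}\bV_qe^{is\bB}$ and $\widetilde\bG(s)=e^{-is\bB}\bG(s)e^{is\bB}$. In particular $\|A\|\le C$ and $\|\partial_sA\|\le C\eps$. Define the bounded operators
\begin{equation}\label{eq:K}
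\mathcal K=-\sum_q\int_0^\infty\cR(r)\,\bV_qe^{ir\bB}\bV_qe^{-ir\bB}\,dr+i\,\EE\bG(0),\qquad\mathcal K_s=e^{-is\bB}\mathcal Ke^{is\bB}.
\end{equation}

\begin{lemma}\label{lem:mean}
There are numbers $\delta_\eps\to0$ with the following property. Let $0\le\sigma\le\tau\le L/\eps^2$, where $\sigma$ is a stopping time of $(\cG_s)$. Let $\tau$ and the scalar $Y$ be $\cG_\sigma$-measurable, with $|Y|\le1$. Then
\[
\Big\|\EE\Big[Y\Big(A(\tau)-A(\sigma)-\eps^2\int_\sigma^\tau\mathcal K_sA(s)\,ds\Big)\Big]\Big\|\le\delta_\eps .
\]
\end{lemma}

\begin{proof}
Let $T\ge2M$ and $s\ge2T$. On $[s-2T,s]$ the solution varies by $O(\eps T)$, so integration of \eqref{eq:A} gives
\[
A(s)=A(s-T)+i\eps\int_0^T\widetilde\bV(s-r)\,dr\,A(s-2T)+O(\eps^2T^2).
\]
Substituting back in \eqref{eq:A}, we get
\begin{equation}\label{eq:delay}
\partial_sA(s)=i\eps\widetilde\bV(s)A(s-T)+\eps^2\Big[i\widetilde\bG(s)-\int_0^T\widetilde\bV(s)\widetilde\bV(s-r)\,dr\Big]A(s-2T)+O(\eps^3T^2).
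\end{equation}
Multiply by $Y_s=Y{\bf 1}_{\{\sigma+2T\le s\le\tau\}}$, which is $\cG_{s-2T}$-measurable, and take the expectation.

The operators in \eqref{eq:delay} are random only through scalar factors $\nu_q(s)$ and $\nu_q(s)\nu_p(s')$, with $s'\ge s-T$. The vectors $Y_sA(s-T)$ and $Y_sA(s-2T)$ are measurable with respect to $\cF_{s-T+M}$ and $\cF_{s-2T+M}$. In both terms, therefore, a gap of at least $T/2$ separates the scalar factors from the vector. By \eqref{eq:cov} we may replace the operators by their means, with error $O((\eps+\eps^2T)\alpha(T/2))$. The mean of $\widetilde\bV(s)$ is zero, and the mean of the bracket is $\mathcal K_s+O(\int_T^\infty|\cR|)$. Replacing $A(s-2T)$ by $A(s)$ then costs $O(\eps^3T)$. Thus
\[
\big\|\EE\big[Y_s\big(\partial_sA-\eps^2\mathcal K_sA\big)\big]\big\|\le C\eps^2e_\eps(T),\qquad e_\eps(T)=\eps T^2+(\eps^{-1}+T)\alpha(T/2)+\int_T^\infty|\cR| .
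\]
Integrate over $s\le L/\eps^2$. The omitted interval $[\sigma,(\sigma+2T)\wedge\tau]$ contributes $O(\eps T)$. The bound follows with $\delta_\eps=C\inf_{T\ge2M}e_\eps(T)$. By \eqref{eq:mix}, $e_\eps(h/\sqrt\eps)\to h^2$ for every $h>0$, so $\delta_\eps\to0$.
\end{proof}

Let $K$ be the operator \eqref{eq:K} for $A=a$, and put $V_q(r)=e^{irB}V_qe^{-irB}$. Write $a^+=a$, $a^-=\overline a$, and likewise $K^\pm$. Expanding \eqref{eq:K} for $A=a\otimes a^\pm$ gives
\begin{equation}\label{eq:K2}
\mathcal K=K\otimes I+I\otimes K^\pm\mp\sum_q\int_0^\infty\cR(r)\big[V_q(r)\otimes V_q+V_q\otimes V_q(\pm r)\big]dr .
\end{equation}

\subsection{Averaging of the phases}
Index the components of $A$ by $J\in\cI$ or $J\in\cI^2$, and call $J$ guided if all its entries are. The operator $\bB$ is multiplication by $b_J$, where $b_j=\beta_j$ and $b_{(j,j')}=\beta_j\pm\beta_{j'}$. A guided $J$ is an atom, so $(\mathcal KA)_J=\int\mathcal K_{JJ'}A_{J'}\,dJ'$ with a square integrable row $\mathcal K_{J\,\cdot}$. Set $A^\eps(z)=A(z/\eps^2)$.

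\begin{lemma}\label{lem:phase}
Fix a guided $J$ and $0\le z\le z'\le L$. Uniformly over $\cG_{z/\eps^2}$-measurable $Y$ with $|Y|\le1$,
\[
\EE\Big[Y\Big(A_J^\eps(z')-A_J^\eps(z)-\int_z^{z'}\sum_{J'\ {\rm guided},\ b_{J'}=b_J}\mathcal K_{JJ'}A_{J'}^\eps(y)\,dy\Big)\Big]\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The nonguided $J'$ with $b_{J'}=b_J$ form a null set, because $\sqrt\gamma$ is injective. By Lemma \ref{lem:mean} it remains to show that $\int_z^{z'}\!\int\psi_{J'}(y)m_{J'}(y)\,dJ'dy\to0$, where
\[
m(y)=\EE[YA^\eps(y)],\qquad\psi_{J'}(y)=\mathcal K_{JJ'}\,e^{i(b_{J'}-b_J)y/\eps^2}\,{\bf 1}_{\{b_{J'}\ne b_J\}} .
\]
The same lemma shows that $m(y)$ is within $\delta_\eps$ of $m(z)+\int_z^y\mathcal K_{y'/\eps^2}m(y')\,dy'$. This function and its derivative have norm at most $C$. Integration by parts in $y$ therefore bounds our integral by $C\delta_\eps+C\sup_y\|\int_z^y\psi\|$. By dominated convergence,
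\begin{equation}\label{eq:dom}
\sup_y\Big\|\int_z^y\psi\Big\|^2\le\int_{b_{J'}\ne b_J}|\mathcal K_{JJ'}|^2\min\Big(L,\frac{2\eps^2}{|b_{J'}-b_J|}\Big)^2dJ'\longrightarrow0 ,
\end{equation}
which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\emph{1. Tightness.} Let $f\in\cH$ and $X(s)=\langle f,a(s)\rangle$, so that $|X|^2=\langle f\otimes\overline f,a\otimes\overline a\rangle$. For a stopping time $\sigma$ and $\tau=(\sigma+h/\eps^2)\wedge(L/\eps^2)$, write
\[
|X(\tau)-X(\sigma)|^2=|X(\tau)|^2-|X(\sigma)|^2-2\,{\rm Re}\big\{\overline{X(\sigma)}\,(X(\tau)-X(\sigma))\big\}.
\]
Apply Lemma \ref{lem:mean} to $a\otimes\overline a$ with $Y=1$, and to $a$ with $Y=\overline{X(\sigma)}/C$. It gives $\EE|X(\tau)-X(\sigma)|^2\le C(h+\delta_\eps)$. By (F1), the processes $\langle f,a^\eps\rangle$ are tight. In particular, so are the guided amplitudes.

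\medskip\noindent
\emph{2. Guided modes.} Let $\cL_M$ be the generator \eqref{eq:L} with $K_{jj}$ in place of $\mu_j$. We evaluate the sum in Lemma \ref{lem:phase}. For $A=a$ it is $K_{jj}a_j=\cL_Ma_j$, because the $\beta_j$ are distinct. For $A=a\otimes a^\pm$, take $J=(j,j')$ and $J'=(l,l')$ with $\beta_j\pm\beta_{j'}=\beta_l\pm\beta_{l'}$. The entry of the bracket in \eqref{eq:K2} is then $2V_{q,jl}V_{q,j'l'}\cos((\beta_j-\beta_l)r)$. The two sums are therefore
\begin{align*}
(K_{jj}+K_{j'j'})\,a_ja_{j'}-\sum_{l,l'}S_{jl,j'l'}\,a_la_{l'}&=\cL_M(a_ja_{j'}),\\
(K_{jj}+\overline{K_{j'j'}})\,a_j\overline{a_{j'}}+\sum_{l,l'}S_{jl,l'j'}\,a_l\overline{a_{l'}}&=\cL_M(a_j\overline{a_{j'}}).
\end{align*}
Take for $Y$ a bounded continuous function of the guided path on $[0,z]$. Since the amplitudes are bounded, Lemma \ref{lem:phase} shows that every limit point has the martingale property in (F2) for $F=a_j$, $a_ja_{j'}$, $a_j\overline{a_{j'}}$ and their conjugates. So the guided amplitudes converge to the diffusion $\fa_M$ with generator $\cL_M$.

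\medskip\noindent
\emph{3. Radiation modes.} Let $f$ vanish on the guided indices. By the Riemann--Lebesgue lemma, $f_s=e^{isB}f$ tends weakly to zero as $s\to\infty$. The ranges of $V_q$ and $K$ lie in the span of the eight vectors $v_p,v_p'$. Hence $V_qf_s\to0$ and $K^*f_s\to0$ in norm, and \eqref{eq:K2} gives $\mathcal K^*(f_s\otimes\overline{f_s})\to0$. Apply Lemma \ref{lem:mean} with $Y=1$, $\sigma=0$, $\tau=z/\eps^2$, and pair with $f$ and $f\otimes\overline f$. The integral terms tend to zero, so
\[
\EE X(z/\eps^2)\to X(0),\qquad\EE|X(z/\eps^2)|^2\to|X(0)|^2 .
\]
Thus $X(z/\eps^2)\to X(0)$ in mean square for each $z$. By step 1, $\sup_z|X(z/\eps^2)-X(0)|\to0$ in probability.

\medskip\noindent
\emph{4. The limit $M\to\infty$.} By \eqref{eq:K}, $K_{jj}$ is the expression \eqref{eq:mu} with its last integral restricted to $[-M,M]$, so $K_{jj}\to\mu_j$. Solve \eqref{eq:sde} for $\fa_M$ and $\fa$ with the same Brownian motions. The inequalities of Doob and Gronwall give $\EE\sup_z|\fa_M-\fa|^2\to0$. Statements (i) and (ii) now follow from Lemma \ref{lem:loc} and (F3). The topology on $\cC^0([0,L],\cH)$ is generated by the seminorms $\sup_z|\langle f,\cdot\rangle|$. So (ii) says that the radiation part converges in probability to a constant path, and joint convergence follows by Slutsky's argument.\qed

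\begin{remark}
The proof is unchanged if $\phi_{t,\gamma}$ is replaced by zero for $|\gamma|<\gamma_\star$, since Lemma \ref{lem:bound} still holds. The resulting drifts tend to $\mu_j$ as $\gamma_\star\to0$, and the diffusions converge as in step 4. So the two-step form of the theorem, described in \cite[section 5.6]{BG}, also follows.
\end{remark}

\section{Two well separated single mode waveguides}\label{sec:two}
To prove Theorem \ref{thm:two} we need the following facts on the ideal coupler, proved in Appendix \ref{app:ideal}. They follow the lines of \cite[section 4.5 and Appendix B]{BG}.

\begin{lemma}\label{lem:ideal}
Let $kD\sqrt{n^2-1}<\pi$. For large $d$ there is exactly one guided mode of each parity. As $d\to\infty$:
\begin{enumerate}
\item[(a)] $\beta_e-\beta\sim\beta'e^{-\eta d}$ and $\beta_o-\beta\sim-\beta'e^{-\eta d}$.
\item[(b)] With a suitable sign, $\phi_t((d+D)/2+y)\to(D+2/\eta)^{-1/2}\cos(\xi y)$ in $\cC^1([-D/2,D/2])$, for $t\in\{e,o\}$.
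\item[(c)] $\int\phi_{t,\gamma}(x_q)^2\chi(\gamma)\,d\gamma\to\frac12\int\varrho\chi\,d\gamma$ for all $t$ and $q$, whenever $\chi/\eta_\gamma\in L^1(-\infty,k^2)$.
\end{enumerate}
\end{lemma}

Let $\omega\in\cH$ equal $1$ on the guided indices and $(\sqrt\gamma\,\eta_\gamma)^{-1/2}$ on the others. Lemmas \ref{lem:bound} and \ref{lem:ideal}(b) give $|v_q|+|v_q'|\le C\omega$, uniformly in $d$. So Lemmas \ref{lem:loc} and \ref{lem:mean} hold uniformly in $d$, and the rows in \eqref{eq:dom} are dominated by $C\omega$ or $C\omega\otimes\omega$. For almost every nonguided $J'$, the difference $b_{J'}-b_J$ has a nonzero limit. Hence \eqref{eq:dom} still holds if the nonzero differences between guided $b_J$ are large compared with $\eps^2$. In that case steps 1, 2 and 4 of section \ref{sec:proof} apply, with the coefficients replaced by their limits.

By Lemma \ref{lem:ideal}(b), the guided block of $V_q$ tends to
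\begin{equation}\label{eq:Vlim}
(-1)^qv\begin{pmatrix}1&{\rm sgn}\,x_q\\{\rm sgn}\,x_q&1\end{pmatrix},\qquad v=\frac{c\phi_*^2}{\beta},\qquad4v^2\hR(0)=\Gamma .
\end{equation}
So the guided indices contribute $-\Gamma$ to the limit of $K_{tt}$, and the $W_q$ contribute $i\kappa$. By Lemma \ref{lem:ideal}(c), summed over the two parities and the four interfaces, the radiation modes contribute $-(\Lambda+i\Theta)/2$. The evanescent modes contribute $i\kappa^{\rm ev}$, with the $r$-integral stopped at $M$. Here (c) applies because the weight is $O(|\gamma|^{-1/2}\wedge|\gamma|^{-1})$. Thus $K_{ee}$ and $K_{oo}$ tend to $\mu$ as $d\to\infty$ and then $M\to\infty$.

\subsection{Moderate coupling}
If $\theta=\infty$, the guided differences are integer multiples of $\beta_e-\beta_o\gg\eps^2$. We obtain \eqref{eq:sde} with $\mu_e=\mu_o=\mu$, and \eqref{eq:Vlim} gives $H_{ee}=H_{oo}=\sqrt\Gamma w$ and $H_{eo}=\sqrt\Gamma\zeta$. It\^o's formula yields $d(|\fa_e|^2+|\fa_o|^2)=-\Lambda(|\fa_e|^2+|\fa_o|^2)\,dz$ and $\partial_z\EE[\fa_o\overline{\fa_e}]=-(\Gamma+\Lambda)\EE[\fa_o\overline{\fa_e}]$. This proves (i).

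\subsection{Weak and very weak coupling}
If $\theta<\infty$, let $B_0$ be $B$ with $\beta_e$ and $\beta_o$ replaced by $\beta$. The vector $\tilde a=e^{is(B-B_0)}a$ solves the localized system with $B_0$ in place of $B$ in \eqref{eq:sys}, and with $G+\eps^{-2}(B-B_0)$ in place of $G$. The added operator is deterministic, acts only on the guided modes, and tends to $\theta\beta'\,{\rm diag}(1,-1)$.

Now all guided differences vanish, so Lemma \ref{lem:phase} retains the whole guided block. We have $K_{eo}=K_{oe}=0$, because the terms $q$ and $5-q$ in \eqref{eq:K} cancel by parity. The calculation in step 2 shows that the guided part of $\tilde a$ converges to the solution of
\[
d\tilde\fa=\big(\mu+i\theta\beta'\,{\rm diag}(1,-1)\big)\tilde\fa\,dz+i\hR(0)^{1/2}\sum_qV_q\tilde\fa\,dw_{q,0},
\]
with $V_q$ given by \eqref{eq:Vlim}. For $u_\pm=\tilde\fa_e\pm\tilde\fa_o$ this is \eqref{eq:u}, with $w_+=(w_{4,0}-w_{3,0})/\sqrt2$ and $w_-=(w_{2,0}-w_{1,0})/\sqrt2$. It\^o's formula gives
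\begin{align*}
\partial_z|u_\pm|^2&=-\Lambda|u_\pm|^2\mp2\theta\beta'\,{\rm Im}(\overline{u_+}u_-),\\
\partial_z\EE[\overline{u_+}u_-]&=-(2\Gamma+\Lambda)\EE[\overline{u_+}u_-]+i\theta\beta'\,\EE\big[|u_+|^2-|u_-|^2\big].
\end{align*}
So the total power is deterministic and decays as $e^{-\Lambda z}$. With $\mathcal Q=2\,{\rm Im}(\overline{u_+}u_-)/(|u_+|^2+|u_-|^2)$ we get, as in \cite{BG},
\[
\partial_z\EE[\mathcal P]=-2\theta\beta'\EE[\mathcal Q],\qquad\partial_z\EE[\mathcal Q]=-2\Gamma\EE[\mathcal Q]+2\theta\beta'\EE[\mathcal P].
\]
This gives \eqref{eq:osc} and completes the proof of Theorem \ref{thm:two}.\qed

\section{Summary}\label{sec:sum}
The diffusion limit of the forward mode amplitudes follows from the expansion \eqref{eq:delay}, applied to the amplitudes and their pairwise products. Skew-adjointness of the leading term provides the a priori bound. Square integrability of the evanescent kernel makes a spectral cutoff unnecessary. The estimates are uniform in the separation of the waveguides, so the same argument gives the leakage and exchange of power in all three coupling regimes.

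\appendix
\section{Proof of Lemma \ref{lem:ideal}}\label{app:ideal}
For $b\in(k,nk)$ let $\xi(b)=\sqrt{n^2k^2-b^2}$, $\eta(b)=\sqrt{b^2-k^2}$ and $\rho(b)=\eta(b)/\xi(b)$. A solution with eigenvalue $b^2$ that decays at $+\infty$ is proportional to $\cos(\xi(b)(x_4-x)-\arctan\rho(b))$ on $[x_3,x_4]$. It matches $\cosh(\eta(b)x)$ (upper sign) or $\sinh(\eta(b)x)$ (lower sign) at $x_3$ if and only if
\[
F_\pm(b):=\xi(b)D-\arctan\rho(b)-\arctan\big(\rho(b)[\tanh(\eta(b)d/2)]^{\pm1}\big)\in\pi\mathbb Z .
\]
For large $d$, $F_\pm$ decreases strictly from a value in $(0,\pi)$ to $-\pi$. So there is one mode of each parity. Locally uniformly in $b$,
\[
F_\pm(b)=F(b)\pm\frac{2\rho(b)}{1+\rho(b)^2}e^{-\eta(b)d}(1+o(1)),\qquad F(b)=\xi(b)D-2\arctan\rho(b).
\]
We have $F(\beta)=0$ and $F'(\beta)=-\beta(D+2/\eta)/\xi$. The roots are therefore exponentially close to $\beta$, so $(\eta(\beta_t)-\eta)d\to0$, and (a) follows. The profile in the core tends to a multiple of $\cos(\xi y)$. With unit amplitude in the cores, the squared norm of the mode tends to $D+\sin(\xi D)/\xi+2\cos^2(\xi D/2)/\eta=D+2/\eta$. This proves (b).

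For (c), it suffices by parity to take $q=3,4$. The vector $(\phi_{t,\gamma},\phi_{t,\gamma}'/\eta_\gamma)$ at $x_3$ is parallel to $e_\vartheta=(\cos\vartheta,\sin\vartheta)^T$, where $\vartheta=-\eta_\gamma d/2$ for $t=e$ and $\vartheta=(\pi-\eta_\gamma d)/2$ for $t=o$. It is carried to $x_4$ by the matrix
\[
Q=\begin{pmatrix}\cos(\xi_\gamma D)&\lambda_\gamma^{-1}\sin(\xi_\gamma D)\\-\lambda_\gamma\sin(\xi_\gamma D)&\cos(\xi_\gamma D)\end{pmatrix},\qquad\det Q=1 .
\]
Let $\Pi=e_\vartheta e_\vartheta^T/|Qe_\vartheta|^2$. By the normalization, $2\pi\eta_\gamma\phi_{t,\gamma}^2$ equals $\Pi_{11}$ at $x_3$ and $(Q\Pi Q^T)_{11}$ at $x_4$. These functions are continuous in $(\gamma,\vartheta)$, periodic in $\vartheta$, and bounded by $1$ (Lemma \ref{lem:bound}). Approximation by trigonometric polynomials on compact sets of $\gamma$, and the Riemann--Lebesgue lemma, show that they converge weakly to their averages over $\vartheta$ as $d\to\infty$.

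For $x,y>0$, the average of $\cos^2\vartheta/(x^2\cos^2\vartheta+y^2\sin^2\vartheta)$ is $1/(x(x+y))$. Diagonalizing $Q^TQ$, we find that the averages of $\Pi$ and $Q\Pi Q^T$ are
\[
\frac{I+(Q^TQ)^{-1}}{2+{\rm tr}\,Q^TQ}\qquad\text{and}\qquad\frac{I+QQ^T}{2+{\rm tr}\,Q^TQ}.
\]
Both have first diagonal entry
\[
\frac{2+(\lambda_\gamma^{-2}-1)\sin^2(\xi_\gamma D)}{4+(\lambda_\gamma-\lambda_\gamma^{-1})^2\sin^2(\xi_\gamma D)}=\pi\eta_\gamma\varrho(\gamma),
\]
which proves (c).\qed

\section{A resonant coupler}\label{app:res}
Fix $\Delta k^2=1$. The guided modes and the numbers $E_j=\beta_j^2-k^2$ then depend only on $D$ and $d$. For $d=0$ the coupler is a slab of width $2D$. Its mode of order $m\ge0$ has parity $(-1)^m$ and transverse wavenumber $\sqrt{1-E}$ between $m\pi/(2D)$ and $(m+1)\pi/(2D)$. For large $D$ we can therefore choose even modes $j,j'$ and an odd mode $l$ with $(E_j,E_l,E_{j'})$ so close to $(1,0.48,0)$ that
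\[
\sqrt{1+E_j}+\sqrt{1+E_{j'}}<2\sqrt{1+E_l},\qquad E_j+E_{j'}>2E_l .
\]
Since $\phi_l(0)=0$ and no guided mode vanishes at $x_4$, we also have $\sum_q(\phi_j\phi_{j'}\phi_l^2)(x_q)\ne0$. By continuity these three properties persist for small $d>0$.

The quantity $\beta_j+\beta_{j'}-2\beta_l$ is negative at $k=1$ and positive for large $k$, so it vanishes at some $k>1$. The wavenumbers are distinct there, because eigenvalues in one dimension are simple. Also $0<\beta_j-\beta_l<k$, so the forward scattering assumption of \cite{BG} allows $\hR(\beta_j-\beta_l)>0$. In that case $S_{jl,j'l}\ne0$. If only mode $l$ is excited, with amplitude $1$, Theorem \ref{thm:main} gives $\partial_z\EE[\fa_j\fa_{j'}]=-S_{jl,j'l}\ne0$ at $z=0$. The operator $\cL^1+\cL^2+\cL^3$ maps $a_ja_{j'}$ to a multiple of itself, and would give zero.

\end{document}
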